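\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dI}{$\Delta I=\frac12$}
\newcommand{\dmk}{\Delta m_K}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\sG}{\sigma\!\cdot\! G}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Chromomagnetic Dipole Operators,\\[2mm]
the \dI\ Rule and $\dmk$}\\[5mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\sc Abstract}
\end{center}

Chromomagnetic dipole operators from TeV physics have been proposed as the
source of $30$--$50\%$ of the \dI\ amplitude in $K$ decays. We sharpen both
factors in this estimate, the matrix element and the allowed coefficient.
The accepted $K\to\pi\pi$ parameter, $B\approx0.3$, has been identified with a
lattice $K\to\pi$ matrix element. We show that this identification fails
already at leading order in the chiral and $1/N$ expansions, because a total
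derivative contributes to the second quantity and not to the first. This
accounts for the factor of four between the lattice results at equal and
unequal quark masses, and at that order gives $B=0.076(23)$. We then evaluate
the $K_L-K_S$ mass difference generated, in any model, by two dipole
insertions. Its leading logarithms are summed in closed form. For a parity-odd
dipole, its long-distance part is given at leading order by the measured pion
mass splitting of twisted-mass lattice QCD. Barring cancellations, the
coefficient is then below $4\times10^{-8}\GeV^{-1}$, five times tighter than
the limit from $K\to\pi\pi$. Its share of the \dI\ amplitude is below $0.3|B|$,
or about $2\%$ at leading order. Corrections to $B$ may be large, and for a
dipole of a single chirality the mixing limit is only an estimate.

\section*{1. Introduction}

The factor of 22 between the two isospin amplitudes in $K\to\pi\pi$ is now
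known to be largely an effect of QCD. The lattice calculation of the \dI\
amplitude agrees with experiment, but its error is about $20\%$ \cite{rbc}.
A sizable new contribution is therefore still possible.

Kagan \cite{kagan} proposed that $s\to dg$ dipole operators, induced by the
physics responsible for quark masses, supply $30$--$50\%$ of this amplitude. He
also proposed a branching ratio near $20\%$ for $b\to sg$. That part is
excluded by the CLEO limit of $6.8\%$ \cite{cleo}, and we do not return to it.
The kaon estimate had two inputs. One was a hadronic matrix element containing
an unknown suppression factor $m_K^2/\Lambda^2$ \cite{dh}, taken to be
$0.2$--$0.4$. The other was a model-by-model check that box graphs do not give
too large a value of $\dmk=m(K_L)-m(K_S)$.

The matrix element has since been studied repeatedly. Bertolini, Eeg and
Fabbrichesi \cite{bef} represented the dipole by one chiral operator and found
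an amplitude proportional to $m_\pi^2$. Its coefficient is conventionally
called $B$. He and Valencia \cite{hv} pointed out that a double-trace operator
avoids the factor $m_\pi^2$. The ETM collaboration \cite{etm} computed the
$K\to\pi$ matrix element on the lattice. Using the one-operator
representation, they obtained $0.273(69)$ at physical masses but $0.076(23)$ in
the $SU(3)$ chiral limit, and ascribed the difference to higher chiral orders.
Buras and G\'erard \cite{bg} obtained $B=0.33$ in their large-$N$ approach, and
argued that the smaller lattice value should be multiplied by four.

We will show that the difference is a leading-order effect. A second operator
appears at the same order in both momenta and $1/N$. It affects $K\to\pi$ when
the masses are unequal and drops out of $K\to\pi\pi$. At this order the decay
amplitude is fixed by the {\it smaller} lattice value.

Our second result concerns $\dmk$. Two insertions of the dipole change
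strangeness by two units, whatever its origin. The closest earlier work that we
know of is an estimate of this effect in the chiral quark model \cite{bemn}. It
was made for left-right models, where the effect is negligible. The one-loop
mixing of two dipoles into four-quark operators is part of the general results
of ref.~\cite{jms}. We rederive the entries we need and claim no novelty for
them. What we add is the resummed contribution to $\dmk$, a determination of
the long-distance part from existing lattice data, and the resulting limits.

Section 2 recalls the room left by the standard model. The decay amplitude is
treated in Section 3 and the mass difference in Section 4. Section 5 combines
them, and Section 6 describes what remains open. Appendix A contains the chiral
algebra and Appendix B the short-distance calculation.

\section*{2. The \dI\ amplitude and $\dmk$ in the standard model}

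The measured amplitude and the lattice result \cite{rbc} are
\begin{equation}
A_0^{\rm exp}=3.32\times10^{-7}\GeV,\qquad
A_0^{\rm SM}=2.99(32)(59)\times10^{-7}\GeV .
\end{equation}
As in ref.~\cite{kagan}, let $R_0$ be the magnitude of the dipole amplitude
divided by $A_0^{\rm exp}$. At two standard deviations,
\begin{equation}
R_0<0.5 . \label{room}
\end{equation}

The measured mass difference is $\dmk^{\rm exp}=3.48\times10^{-15}\GeV$. A
lattice calculation in the standard model gives
$5.8(0.6)(2.3)\times10^{-15}\GeV$ \cite{wang}. We adopt the usual criterion
that no single new contribution should exceed $\dmk^{\rm exp}$. This is what we
mean by barring cancellations. Allowing $n\,\dmk^{\rm exp}$ weakens our limits
on the dipole coefficient and on $R_0$ by $\sqrt n$.

\section*{3. The dipole-induced \dI\ amplitude}

\head{Parametrization}

With $\sG=\sigma^{\mu\nu}T^aG^a_{\mu\nu}$, the interaction is
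\begin{equation}
{\cal L}_G=g\,\bar d\,\sG\,(C^+P_R+C^-P_L)\,s+{\rm H.c.}
=g\,\bar\psi\,\sG\,(C_S\tau_1+i\gamma_5C_P\tau_2)\,\psi , \label{LG}
\end{equation}
where $\psi=(d,s)^T$ and $C_{S,P}=\frac12(C^+\pm C^-)$. The coefficients are
real, as in ref.~\cite{kagan}, and we take $m_u=m_d$. Only the parity-odd
coefficient $C_P$ contributes to $K\to\pi\pi$.\footnote{In the notation of
refs.~\cite{etm,bg}, $|C_g^-|=16\pi^2|C_P|$. The coefficients change by less
than $2\%$ between 2 and 3 GeV, which we ignore.}

Write ${\cal L}_G=g\,\bar q_LA\,\sG\,q_R+{\rm H.c.}$, with
$A=C_S\lambda_6+iC_P\lambda_7$. The matrix $A$ transforms like the quark mass
matrix $m_q$. Let $U$ be the meson field and $\chi=2B_0m_q$, and let brackets
denote flavor traces. The lowest-order representation of ${\cal L}_G$ is
$\tr{AU^\dagger+UA^\dagger}$. We remove it by subtracting a constant from
$g\,\sG$.

The subtraction is an off-diagonal quark mass, which can be rotated away
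\cite{fkw}. The rotation is of first order in $A$ and off-diagonal in $(d,s)$.
Acting on ${\cal L}_G$, it produces only flavor-diagonal terms at second order.
The subtraction therefore changes neither $K\to\pi\pi$ nor $\dmk$.

\head{The complete leading-order amplitude}

The subtracted operator starts at order $p^2$, where no loops contribute. A
complete basis is known from the study of Wilson fermions \cite{rs}. It
consists of the five Gasser--Leutwyler terms $L_4,\dots,L_8$ \cite{gl}, with one
factor of $\chi$ replaced by $A$. In Appendix A we bring it to the form
\begin{equation}
{\cal L}_G=\frac{F^2}{4}\Lambda_G\sum_{i=1}^5b_iO_i,\qquad
\Lambda_G=\frac{11}{2}\,\frac{m_K^2}{m_s+m_d}, \label{chiral}
\end{equation}
where $\sqrt2F=f_\pi=130$ MeV and
\begin{align}
O_1&=\tr{(AU^\dagger+UA^\dagger)\,\partial_\mu U\partial^\mu U^\dagger},\nonumber\\
O_2&=\tr{A\,\Box U^\dagger+A^\dagger\Box U},\nonumber\\
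O_3&=\tr{AU^\dagger+UA^\dagger}\tr{\partial_\mu U\partial^\mu U^\dagger},\label{basis}\\
O_4&=\tr{AU^\dagger+UA^\dagger}\tr{\chi U^\dagger+U\chi^\dagger},\nonumber\\
O_5&=\tr{AU^\dagger-UA^\dagger}\tr{\chi U^\dagger-U\chi^\dagger}.\nonumber
\end{align}
The factor $\Lambda_G$ matches the normalization of ref.~\cite{etm}.
Refs.~\cite{bef,etm,bg} keep only $O_1$, and $O_3$ is the operator of
ref.~\cite{hv}. The couplings $b_3$ and $b_4$ involve an extra quark loop and
are suppressed by $1/N$. The coupling $b_2$ is not suppressed.

Expanding in meson fields, and setting $q=p-p'$, we find up to overall phases
\begin{align}
\langle\pi^+(p')|{\cal L}_G|K^+(p)\rangle
 &=\Lambda_GC_S\Big[b_1\,p\cdot p'+\tfrac12b_2\,q^2-b_4\tr{\chi}\Big],\label{Kpi}\\
{\cal A}(K^0\to\pi^+\pi^-)&=\Lambda_GC_P\,\frac{m_\pi^2}{f_\pi}\,B,\label{Kpipi}\\
B&=b_1-4b_4-2b_3\Big(\frac{m_K^2}{m_\pi^2}-2\Big).\label{B}
\end{align}
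The coupling $b_2$ appears in (\ref{Kpi}) but not in (\ref{B}). This can be
understood without the chiral expansion. Adding a multiple of
$\Box(\bar q_LAq_R+{\rm H.c.})$ to ${\cal L}_G$ leaves the action, and hence
every decay amplitude, unchanged. It nevertheless shifts the $K\to\pi$ matrix
element by a term proportional to $q^2$. No symmetry argument can therefore fix
$B$ from that matrix element at a single nonzero $q^2$.

\head{Comparison with the lattice}

ETM compute (\ref{Kpi}) with both mesons at rest and divide by
$\Lambda_GC_S\,p\cdot p'$. They do so for unequal $s$ and $d$ masses ($K\pi$),
for both light ($\pi\pi$), and for both equal to the strange mass ($KK$). In
the last two cases $q=0$. At large $N$, eqs.~(\ref{Kpi}) and (\ref{B}) give
\begin{equation}
B=B^{\pi\pi}=B^{KK}=b_1,\qquad
B^{K\pi}=b_1+b_2\,\frac{(m_K-m_\pi)^2}{2m_Km_\pi}. \label{relation}
\end{equation}
Their fit at the physical point, with statistical errors, is \cite{etm}
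\begin{equation}
B^{\pi\pi}=0.078(12),\qquad B^{KK}=0.105(11),\qquad B^{K\pi}=0.279(10).
\end{equation}
This is the pattern of (\ref{relation}). Raising the meson mass from $m_\pi$ to
$m_K$ at $q=0$ gives an ordinary $30\%$ correction. Only the channel with
$q\ne0$ stands apart.

The kinematic factor in (\ref{relation}) is $0.97$, so $b_2\approx0.2$. This
value is natural. It corresponds to a term $0.55\,B_0q^2$ in the matrix element
of $g\,\bar d\,\sG\,s$. Dimensional analysis suggests $B_0q^2m_0^2/M_S^2$, where
$m_0^2\approx0.8\GeV^2$ is the ratio of the mixed and quark condensates and
$M_S$ is a scalar meson mass. The two agree for
$M_S=1.2\GeV$.\footnote{The extrapolation in ref.~\cite{etm} does not contain
the $1/m_\pi$ behavior of (\ref{relation}), so our value of $b_2$ is only
indicative. It is not used in the limits below.}

Thus neither very large chiral corrections nor an extra factor of four is
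needed. All three lattice numbers are matrix elements of one $\Delta S=1$
operator, and (\ref{Kpi}) is continuous as $m_s\to m_d$. At leading order in
the chiral and $1/N$ expansions, which is also the order of ref.~\cite{bg}, the
chiral-limit value of ETM is the one that applies:
\begin{equation}
B=0.076(23). \label{Bvalue}
\end{equation}
Our explanation can be tested. At physical masses and $q^2=0$ the lattice
should find $B^{K\pi}\approx0.1$.

For $m_s+m_d=98$ MeV at 2 GeV we have $\Lambda_G=13.9\GeV$. Multiplying
(\ref{Kpipi}) by $\sqrt{3/2}$ to obtain the $I=0$ amplitude gives
\begin{equation}
R_0=7.5\times10^6\GeV\times|B\,C_P| . \label{R0}
\end{equation}
In ref.~\cite{kagan} the same amplitude is $2C_P\,(9\GeV^2)\,m_K^2/\Lambda^2$.
The unknown factor there is therefore $m_K^2/\Lambda^2=0.14|B|$, or $0.010$ for
the value (\ref{Bvalue}).

\section*{4. The dipole-induced mass difference}

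Let the dipoles be generated at a scale $M$. We define their contribution to
$\dmk$ by setting the local $\Delta S=2$ operators to zero at $M$. The box
graphs of a particular model are to be added to it. Parity forbids a term in
$C_SC_P$, so
\begin{equation}
\dmk^{\rm dip}=\kappa_PC_P^2+\kappa_SC_S^2 . \label{kappa}
\end{equation}
The two constants depend only on QCD and, logarithmically, on $M$. Each has a
short-distance part, from four-quark operators generated between $M$ and a
scale $\mu$. Each also has a long-distance part, from two dipoles renormalized
at $\mu$.

\head{Short distances}

The operators are
\begin{align}
Q_2&=(\bar d^\alpha P_Rs^\alpha)(\bar d^\beta P_Rs^\beta),&
Q_3&=(\bar d^\alpha P_Rs^\beta)(\bar d^\beta P_Rs^\alpha),\nonumber\\
Q_4&=(\bar d^\alpha P_Rs^\alpha)(\bar d^\beta P_Ls^\beta),&
Q_5&=(\bar d^\alpha P_Rs^\beta)(\bar d^\beta P_Ls^\alpha),
\end{align}
together with the parity partners $\tilde Q_{2,3}$. We show in Appendix B that
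the Hamiltonian ${\cal H}=\sum c_iQ_i+{\rm H.c.}$ has the source term
\begin{align}
\frac{d{\cal H}}{d\ln\mu}\supset\alpha_s^2\Big[&
C^+C^-\Big(\frac{88}{3}Q_4+40\,Q_5\Big)
+(C^+)^2\Big(\frac{14}{3}Q_2+18\,Q_3\Big)\nonumber\\
&+(C^-)^2\Big(\frac{14}{3}\tilde Q_2+18\,\tilde Q_3\Big)\Big].\label{source}
\end{align}
The leading-log solution is given in (\ref{solution}). For $M=1$ TeV and
$\mu=3\GeV$,
\begin{equation}
(c_2,c_3)=-(0.50,\,1.93)\,(C^+)^2,\qquad (c_4,c_5)=-(8.6,\,5.5)\,C^+C^- .
\label{cvalues}
\end{equation}

The mass difference is $\sum c_i\langle K^0|Q_i|\bar K^0\rangle/m_K$. For
$i=2,\dots,5$ the matrix elements are
\begin{equation}
\Big(-\tfrac53B_2,\ \tfrac13B_3,\ 2B_4,\ \tfrac23B_5\Big)X,\qquad
X=\frac{f_K^2m_K^4}{4(m_s+m_d)^2}=0.047\GeV^4 .
\end{equation}
Here $f_K=156$ MeV, and $m_s+m_d=89$ MeV at 3 GeV. We use the lattice values
$B_{2,\dots,5}=0.46,\,0.79,\,0.78,\,0.49$ at that scale \cite{bag}. Then
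\begin{equation}
\dmk^{\rm SD}=-\Big\{1.45\,C^+C^-+0.01\big[(C^+)^2+(C^-)^2\big]\Big\}\GeV^3 .
\label{SD}
\end{equation}
The first coefficient varies from $1.3$ to $1.6$ as $M$ goes from $\frac12$ to 2
TeV. The second is small because of a numerical cancellation. Since
$C^+C^-=C_S^2-C_P^2$, we have $\kappa_P^{\rm SD}=+1.4\GeV^3$.

\head{Long distances}

At second order in $A$ the chiral Lagrangian contains a potential with no
derivatives or quark masses. With $Y=AU^\dagger$ its general form is \cite{ss}
\begin{equation}
V=-4f_\pi^2\Big[v_6\tr{Y+Y^\dagger}^2+v_7\tr{Y-Y^\dagger}^2
+v_8\tr{Y^2+Y^{\dagger2}}\Big].
\end{equation}
Keep only the neutral kaons, $U=\exp[i(\lambda_6K_2+\lambda_7K_1)/F]$, where
$K_1\approx K_S$ and $K_2\approx K_L$. Then $\tr Y=2(C_PK_1-iC_SK_2)/F$, up to
cubic terms. Since $Y$ is a $2\times2$ block of constant determinant,
$\tr{Y^2}=\tr Y^2+{\rm const}$. It follows that
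\begin{equation}
V=64\big[(2v_7+v_8)\,C_S^2K_2^2-(2v_6+v_8)\,C_P^2K_1^2\big]+\dots,
\end{equation}
and therefore
\begin{equation}
\kappa_P^{\rm LD}=\frac{64}{m_K}(2v_6+v_8),\qquad
\kappa_S^{\rm LD}=\frac{64}{m_K}(2v_7+v_8). \label{LD}
\end{equation}
At this order the splitting of the squared masses is independent of the quark
masses. We may thus obtain it from any degenerate light doublet perturbed as in
(\ref{LG}).

Such a system has been simulated for another purpose. The action of a maximally
twisted lattice doublet, with spacing $a$, is \cite{fr}
\begin{equation}
S=a^4\sum_x\bar\psi\Big[\gamma\cdot\widetilde\nabla+m
-i\gamma_5\tau_3\Big(-\frac a2\nabla^*\!\cdot\!\nabla+m_{\rm cr}\Big)\Big]\psi .
\end{equation}
In the continuum $D^2=\slashed D^2+\frac12g\,\sG$, and the equation of motion
reduces $\slashed D^2$ to a mass term. The tuning of $m_{\rm cr}$ removes the
parity-odd mass terms, just as our subtraction did. What remains at order $a$
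is a parity-odd dipole proportional to $\tau_3$. A flavor rotation
$\tau_3\to\tau_2$ turns it into (\ref{LG}), with
\begin{equation}
C_S=0,\qquad |C_P|=z\,\frac a4,\qquad z=1+{\cal O}(\alpha_s).
\end{equation}
Under this rotation the lattice $\pi^0$ becomes $K_1$, and one real component of
the charged pion becomes $K_2$.

Dimension-six lattice artifacts also enter at order $a^2$. Those which preserve
chiral symmetry do not contribute to $V$. The others are four-quark operators
with two chirality flips, and their coefficients vanish at tree level. Indeed,
the Wilson vertex $\frac a2(p+p')_\mu$ equals the dipole vertex between
massless spinors, by the Gordon identity. Tree-level gluon exchange with two
flips is therefore already reproduced by two dipoles. The remaining
coefficients are of order $\alpha_s^2$, with no large logarithm at
$\mu\sim1/a$.

To leading-log accuracy and leading chiral order we conclude that
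\begin{equation}
\kappa_P^{\rm LD}(\mu\sim1/a)=\frac{8}{z^2m_K}\;
\frac{M_{\pi^\pm}^2-M_{\pi^0}^2}{a^2}. \label{map}
\end{equation}
Herdo\'iza et al.~\cite{herdoiza} measured this splitting with $2+1+1$ flavors
at three spacings, $1/a\approx2$--$3\GeV$. They find
$(M_{\pi^\pm}^2-M_{\pi^0}^2)/4a^2=[444(28)\,{\rm MeV}]^4$ from a linear chiral
extrapolation, and $[541(24)\,{\rm MeV}]^4$ from a constant fit. These give
\begin{equation}
\kappa_P^{\rm LD}=(2.5\ {\rm to}\ 5.5)\,z^{-2}\GeV^3 . \label{LDvalue}
\end{equation}
{\it The long- and short-distance parts have the same sign}, and both add to
the standard model mass difference.

The signs provide a check. At large $N$ the source (\ref{master}) is
proportional to $N(10Q_3-4Q_2)$. The factorized matrix elements of $Q_2$ and
$Q_3$ are $-2X$ and $X$, so $\kappa_P^{\rm SD}$ is then negative. The lattice
splitting behaves in the same way. Its quark-connected part, which survives at
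large $N$, is negative by a mass inequality \cite{hs}, and the disconnected
part reverses the sign \cite{herdoiza}.

We have not computed the one-loop lattice matching. To estimate its effect we
vary $z$ from $0.8$ to $1.3$. We also vary the scale at which the lattice result
is joined to the running from 3 to 20 GeV, which lowers $\kappa_P^{\rm SD}$ from
$1.4$ to $0.8\GeV^3$. The result is
\begin{equation}
\kappa_P\approx5\GeV^3,\qquad\mbox{with an estimated range of 2 to }10\GeV^3 .
\label{kP}
\end{equation}

\head{A dipole of one chirality}

The pion masses do not determine $2v_7+v_8$, so $\kappa_S^{\rm LD}$ is unknown.
This matters most when $C^-=0$, where (\ref{SD}) almost vanishes. In that case
one-gluon exchange between the two dipoles is a contact interaction, given in
(\ref{contact}). Evaluated at 3 GeV it gives
\begin{equation}
\dmk\sim-0.36\,(C^+)^2\GeV^3=-1.4\,C_P^2\GeV^3 . \label{single}
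\end{equation}
The exchanged gluon is soft, so (\ref{single}) is an estimate without a
controlled error.

\section*{5. Implications for TeV flavor physics}

We now apply the criterion of Section 2. There are three cases.

\medskip\noindent{\bf(a)} For a parity-odd dipole, the low end of (\ref{kP})
and eq.~(\ref{R0}) give
\begin{equation}
|C_P|<4.2\times10^{-8}\GeV^{-1},\qquad R_0<0.31\,|B| . \label{main}
\end{equation}
The central value of $\kappa_P$ would give $2.6\times10^{-8}\GeV^{-1}$. By
comparison, (\ref{room}) with the previously accepted $B=0.33$ gives
$|C_P|<2\times10^{-7}\GeV^{-1}$. The new limit on $C_P$ is five times stronger,
and it does not depend on $B$.

\medskip\noindent{\bf(b)} For a general ratio $r=C^-/C^+$, the short-distance
term alone requires $|C^+C^-|<2.4\times10^{-15}\GeV^{-2}$, or
\begin{equation}
|C_P|<2.5\times10^{-8}\,\frac{|1-r|}{\sqrt{|r|}}\GeV^{-1}. \label{general}
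\end{equation}
This limit makes no use of the twisted-mass data.

\medskip\noindent{\bf(c)} For $r\to0$ the limit (\ref{general}) disappears. The
estimate (\ref{single}) then suggests
$|C_P|\lesssim5\times10^{-8}\GeV^{-1}$.

\medskip
In ref.~\cite{kagan}, generating $\theta_c$ or $m_s$ at $M\sim\frac12$ TeV gives
$R_0=(1\mbox{--}1.5)\,m_K^2/\Lambda^2$. This benchmark corresponds to
$|C_P|=(1.8\mbox{--}2.8)\times10^{-8}\GeV^{-1}$, which is already close to
(\ref{main}). A smaller matrix element therefore cannot be offset by a much
larger coefficient. The table shows the consequences. Its last two columns refer
to case (a) with $\kappa_P=2\GeV^3$.

\begin{center}
\begin{tabular}{lccc}
\hline
$B$ & benchmark $R_0$ & largest $R_0$ &
$\dmk^{\rm dip}/\dmk^{\rm exp}$\\
 & & & at $R_0=0.3$\\
\hline
$0.076$, eq.~(\ref{Bvalue}) & $1.0$--$1.6\%$ & $2.4\%$ & $160$\\
$0.33$, ref.~\cite{bg} & $4$--$7\%$ & $10\%$ & $8$\\
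$1.5$, low end of ref.~\cite{kagan} & $20$--$30\%$ & $47\%$ & $0.4$\\
\hline
\end{tabular}
\end{center}

In techniscalar models, ref.~\cite{kagan} found that box graphs do not limit the
\dI\ amplitude. The double insertion does. For the example given there,
$r=-\frac12$, eq.~(\ref{general}) implies $R_0<0.4|B|$, or $3\%$ at leading
order. This holds however the quark masses are tuned. The supersymmetric
examples are dominated by $C^+$ and are already limited by gluino box graphs,
to $R_0\lesssim1.5\,m_K^2/\Lambda^2$ for weak-scale gluinos. Section 3 turns
this into $R_0\lesssim0.2|B|$, or under $2\%$ at leading order.

\section*{6. Conclusion}

Several questions remain open. The most important is the size of the corrections
to (\ref{Bvalue}). The leading amplitude carries a factor $m_\pi^2$, and the
corrections need not. Numerically, (\ref{B}) reads $B=b_1-4b_4-22\,b_3$. A value
$|b_3|\approx0.05$, which $1/N$ counting does not forbid, would give
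$|B|\approx1$. Terms of order $m_K^4$, including rescattering, have not been
computed either. The same reservations apply to the value $B\approx0.3$. For
this reason we have stated the limits as functions of $B$, and we do not claim
to exclude $R_0=0.3$ unconditionally.

We have also not determined $\kappa_S^{\rm LD}$. If $\kappa_S$ is negative,
(\ref{kappa}) vanishes at one value of $|C_S/C_P|$, and we cannot exclude that
this value lies near the single-chirality point. Cancellations against box
graphs are possible as well. So are cancellations against the term with one
dipole and one standard weak vertex \cite{dim}, which is linear in $C^\pm$ and
which we have not evaluated.

Radiative decays give further limits \cite{ms}, which can be stronger in
particular models. They depend on the photon dipole, whose coefficient is
independent of those considered here. We have ignored CP violation, but the same
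$B$ multiplies ${\rm Im}\,C_P$ in $\epsilon'/\epsilon$, so Section 3 applies
there too.

Our results are the following.

\medskip\noindent$\bullet$ At leading order in the chiral and $1/N$ expansions,
the $K\to\pi\pi$ dipole amplitude is fixed by the $K\to\pi$ matrix element at
$q^2=0$. This explains the pattern of the lattice data and lowers the accepted
amplitude by a factor of four.

\medskip\noindent$\bullet$ The dipoles generate a mass difference of their own.
Its short-distance part is (\ref{SD}), and its parity-odd long-distance part
follows from the twisted-mass pion splitting through (\ref{map}).

\medskip\noindent$\bullet$ When both chiralities are present with comparable
strength, $\dmk$ limits the dipole share of the \dI\ amplitude to about
$(0.3\mbox{--}0.4)|B|$, or $2$--$3\%$ at leading order. A share of $30\%$ then
needs either a cancellation in $\dmk$ or corrections to $B$ about ten times its
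leading value.

\section*{Appendix A. Chiral matrix elements}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The basis of ref.~\cite{rs} consists of $O_1$, $O_3$, $O_4$, $O_5$ and
$O'=\tr{AU^\dagger\chi U^\dagger+{\rm H.c.}}$. The lowest-order equation of
motion, combined with $\Box(UU^\dagger)=0$, gives
\begin{equation}
(\Box U)U^\dagger=-\partial_\mu U\partial^\mu U^\dagger
+\tfrac12(\chi U^\dagger-U\chi^\dagger)
-\tfrac16\tr{\chi U^\dagger-U\chi^\dagger}.
\end{equation}
Multiply by $UA^\dagger$, take the trace and add the Hermitian conjugate. The
result is
\begin{equation}
O'=-2O_1-2O_2+\tfrac13O_5+\tr{A\chi^\dagger+\chi A^\dagger}.
\end{equation}
The last term contains no meson fields, so (\ref{basis}) is complete. We have
not integrated by parts, and the basis therefore holds for $q\ne0$.

Now put $U=e^{i\phi}$ with $\phi=\lambda^a\phi^a/F$, and write $A=S+iP$ with
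$S=C_S\lambda_6$ and $P=C_P\lambda_7$. Through third order in $\phi$,
\begin{align}
O_1&=2\tr{S\,\partial\phi\cdot\partial\phi}
      +\tr{\{P,\phi\}\,\partial\phi\cdot\partial\phi},\nonumber\\
O_2&=\Box\tr{2P\phi-S\phi^2-\tfrac13P\phi^3},\nonumber\\
O_3&=2\tr{P\phi}\tr{\partial\phi\cdot\partial\phi},\\
O_4&=2\tr\chi\tr{AU^\dagger+UA^\dagger}-2\tr{P\phi}\tr{\chi\phi^2}.\nonumber
\end{align}
To this order every term of $O_5$ contains $\tr{\chi\phi}$, which is
proportional to the $\eta$ field. It contributes to neither process.

For $K^+\to\pi^+$ we use $\tr{\lambda_6\phi^2}\supset2\pi^-K^+/F^2$. In units of
$C_S/F^2$, the matrix elements of $O_1$, $O_2$ and $O_4$ are $4\,p\cdot p'$,
$2q^2$ and $-4\tr\chi$. This gives (\ref{Kpi}).

For $K_1\to\pi^+\pi^-$ no momentum enters at the operator, so $O_2$ drops out.
The first term of $O_4$ is a mass term and drops out as well. The remaining
terms have no kaon tadpole. They are evaluated with
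\begin{align}
&\tr{\lambda_7\phi}=\frac{2K_1}{F},\qquad
\tr{\partial\phi\cdot\partial\phi}\supset\frac{4\,\partial\pi^+\!\cdot\partial\pi^-}{F^2},\qquad
\tr{\chi\phi^2}\supset\frac{4m_\pi^2\pi^+\pi^-}{F^2},\nonumber\\
&\tr{\{\lambda_7,\phi\}\,\partial\phi\cdot\partial\phi}\supset
\frac{2}{F^3}\big[2K_1\,\partial\pi^+\!\cdot\partial\pi^-
+\partial K_1\cdot\partial(\pi^+\pi^-)\big].
\end{align}
On shell, $\partial\pi^+\!\cdot\partial\pi^-$ gives $-\frac12(m_K^2-2m_\pi^2)$
and $\partial K_1\cdot\partial(\pi^+\pi^-)$ gives $m_K^2$. In units of
$C_P/F^3$, the amplitudes of $O_1$, $O_3$ and $O_4$ are then
\begin{equation}
4m_\pi^2,\qquad-8(m_K^2-2m_\pi^2),\qquad-16m_\pi^2 .
\end{equation}
Inserting these in (\ref{chiral}), and dividing by $\sqrt2$ to pass from $K_1$
to $K^0$, gives (\ref{Kpipi}) and (\ref{B}).

\section*{Appendix B. Short-distance contributions to $\dmk$}
\setcounter{equation}{0}
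\renewcommand{\theequation}{B\arabic{equation}}

\noindent{\it The one-loop source}\smallskip

In this appendix $A_\mu=A^a_\mu T^a$ is the gluon field,
$D=\partial-igA$, $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$, and
${\cal C}=C^+P_R+C^-P_L$. A $\Delta S=2$ operator of dimension six has no
derivatives. Its divergence can therefore be read from the effective potential
for constant, massless background fields $\bar d$ and $s$.

In Landau gauge,
\begin{equation}
\sG=2i(\slashed\partial\slashed A)+2g(\slashed A\slashed A-A_\mu A^\mu).
\end{equation}
Join the first term to an ordinary gluon vertex by a quark propagator. The
derivative cancels the propagator, and each of the two orderings gives
$-2g^2\bar d\,{\cal C}\slashed A\slashed A\,s$. Adding the second term, the part
of the Lagrangian quadratic in the gluon field is
\begin{equation}
-2g^2\,\bar d\,{\cal C}(\slashed A\slashed A+A_\mu A^\mu)s
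=\tfrac12A^a_\mu{\cal M}^{\mu\nu}_{ab}A^b_\nu ,
\end{equation}
where
\begin{align}
{\cal M}^{\mu\nu}_{ab}&=-4g^2\big[g^{\mu\nu}{\cal S}_{ab}
+\tfrac12f^{abc}{\cal T}_c^{\mu\nu}\big],\nonumber\\
{\cal S}_{ab}&=\bar d\,{\cal C}\{T^a,T^b\}s,\qquad
{\cal T}_c^{\mu\nu}=\bar d\,{\cal C}\sigma^{\mu\nu}T^cs .
\end{align}

This is a gluon mass matrix, so the Coleman--Weinberg formula \cite{cw}
applies. Scale independence of the potential requires a term
${\rm Tr}(\Pi{\cal M}\Pi{\cal M})/32\pi^2$ in $d{\cal H}/d\ln\mu$. Here $\Pi$ is
the transverse projector, and the trace is averaged over the direction $\hat k$
of the loop momentum.

The scalar part gives ${\rm tr}\,\Pi=3$, and the cross term vanishes. For the
tensor part we use $f^{abc}f^{bad}=-N\delta^{cd}$, while
$\hat k_\mu\hat k_\nu\to g_{\mu\nu}/4$ gives
${\rm tr}({\cal T}\Pi{\cal T}\Pi)\to-\frac12{\cal T}^{\mu\nu}{\cal T}_{\mu\nu}$.
Hence
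\begin{equation}
\frac{d{\cal H}}{d\ln\mu}\supset\alpha_s^2
\big[24\,{\cal S}_{ab}{\cal S}_{ab}+N\,{\cal T}_c^{\mu\nu}{\cal T}_{c\,\mu\nu}\big].
\label{master}
\end{equation}

The color sum in the first term is
\begin{equation}
\{T^a,T^b\}_{ij}\{T^a,T^b\}_{kl}
=\frac{N^2+2}{2N^2}\,\delta_{ij}\delta_{kl}
+\frac{N^2-4}{2N}\,\delta_{il}\delta_{kj}.
\end{equation}
In the second term the product of opposite chiralities vanishes. For equal
chiralities we use the Fierz identity
$(\bar d\sigma^{\mu\nu}P_Rs)(\bar d\sigma_{\mu\nu}P_Rs)=-4Q_2-8Q_3$ and its
color-crossed partner. They give
\begin{equation}
(\bar d\sigma^{\mu\nu}T^cP_Rs)(\bar d\sigma_{\mu\nu}T^cP_Rs)
=\Big(\frac2N-4\Big)Q_2+\Big(\frac4N-2\Big)Q_3 . \label{fierz}
\end{equation}
Setting $N=3$ yields (\ref{source}).

\medskip\noindent{\it Summation of the logarithms}\smallskip

Let a dot denote $(4\pi/\alpha_s)\,d/d\ln\mu$. The homogeneous evolution is
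\cite{bmz,kagan}
\begin{align}
\dot c_2&=-\tfrac{28}{3}c_2+\tfrac{16}{3}c_3,&
\dot c_3&=\tfrac43c_2+\tfrac{32}{3}c_3,\nonumber\\
\dot c_4&=-16c_4-6c_5,&
\dot c_5&=2c_5,\qquad \dot C^\pm=\tfrac43C^\pm .
\end{align}
Each combination $y$ in the table below obeys
$dy/d\ln\mu=\gamma\alpha_sy/4\pi+\sigma\alpha_s^2\,CC$, where $CC$ is the
appropriate product of dipole coefficients.

Take $y(M)=0$, and let $\beta_n=11-\frac23n$ for $n$ flavors. Between
thresholds, the source at a scale $\mu'$ contributes to $y(\mu)$ with the
weight $[\alpha_s(\mu')/\alpha_s(\mu)]^{(\gamma-8/3)/2\beta_n}$ relative to
$CC(\mu)$. Integrating with $\alpha_s^2\,d\ln\mu'=-2\pi\,d\alpha_s/\beta_n$ gives
\begin{equation}
y(\mu)=-4\pi\alpha_s(\mu)\,\sigma\,CC(\mu)\,I,\qquad
I=\sum_{n=4}^6\frac{1-\eta_n^{p_n}}{2\beta_np_n}\prod_{4\le k<n}\eta_k^{p_k}.
\label{solution}
\end{equation}
Here $p_n=1+(\gamma-\frac83)/2\beta_n$, and $\eta_n$ is the ratio of $\alpha_s$
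at the top and bottom of the $n$-flavor interval. We take
$\alpha_s=0.253,\,0.224,\,0.1085,\,0.0885$ at 3 GeV, $m_b$, $m_t$ and 1 TeV.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\hline
$y$ & $\gamma$ & $\sigma$ & $I$\\
\hline
$c_5$ & $2$ & $40$ & $0.0431$\\
$c_4+\frac13c_5$ & $-16$ & $128/3$ & $0.0772$\\
$c_2+\frac12(15+\sqrt{241})\,c_3$ & $\frac23(1+\sqrt{241})$ & $279.4$ & $0.0337$\\
$c_2+\frac12(15-\sqrt{241})\,c_3$ & $\frac23(1-\sqrt{241})$ & $-0.05$ & $0.0620$\\
\hline
\end{tabular}
\end{center}

\noindent These values give (\ref{cvalues}). If the source is kept only above 20
GeV, where $\alpha_s=0.153$, the first two values of $I$ become $0.018$ and
$0.044$.

\medskip\noindent{\it One-gluon exchange}\smallskip

Write ${\cal L}_G\supset J_a^{\mu\nu}G^a_{\mu\nu}$ with $J=g{\cal T}$.
Eliminating the gluon at tree level gives
$2J^{\mu\nu}(\partial_\mu\partial^\rho/\Box)J_{\rho\nu}$. For $C^-=0$ the tensor
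$J$ is self-dual, so the part of $J^{\mu\nu}J_{\rho\nu}$ symmetric in $\mu$ and
$\rho$ equals $\frac14\delta^\mu_\rho\,J\cdot J$. The propagator cancels and
leaves $\frac12J\cdot J$. By (\ref{fierz}),
\begin{equation}
{\cal H}=g^2(C^+)^2\Big(\frac53Q_2+\frac13Q_3\Big)+{\rm H.c.}, \label{contact}
\end{equation}
which leads to (\ref{single}).

\end{document}
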